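# Exact orders of ridge approximation beyond the linear regime, and a log-free lower bound for shallow ReLU networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of approximation of the unit ball of $W^{r,p}$ in $L^q$ by sums of $n$ ridge functions of $\ell$ variables, for all $1\le p,q\le\infty$ and all $\ell<d$, when $d\ge3$ and $r$ exceeds an explicit threshold. For $q>\max(p,2)$, ridge functions beat the classical polynomial construction by a power of $n$. The plane is exceptional: Besicovitch sets force an extra logarithm, whose exact power we find for $p\ge2$. We also prove the lower bound $n^{-r/d}$ for shallow ReLU$^\nu$ networks with unrestricted weights. This closes the logarithmic gap posed as an open problem by Mao, Siegel and Xu.

## 1. Introduction

Let $B$ be the unit ball of $\mathbb R^d$, $d\ge2$. Fix integers $r\ge1$, $1\le\ell<d$, $\nu\ge0$ and exponents $1\le p,q\le\infty$. Put $k=d-\ell$. We consider two sets of approximants.

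* $\mathcal R_n$ consists of the sums of at most $n$ ridge functions $x\mapsto\varrho(Ax)$, each integrable on $B$. Every summand has its own $A\in\mathbb R^{\ell\times d}$ and its own Borel profile $\varrho$.
* $\Sigma_n$ consists of the sums of at most $n$ neurons $c\,(\omega\cdot x-b)_+^\nu$, with arbitrary $c,\omega,b$. Here $t_+^0=1_{t>0}$.

For a set $\mathcal M$ of functions let
$$E(\mathcal M)=\sup_{\|f\|_{W^{r,p}(B)}\le1}\ \inf_{g\in\mathcal M}\|f-g\|_{L^q(B)} .$$

### Previous results

In the *linear regime* $q\le p$ one has $E(\mathcal R_n)\asymp n^{-r/k}$. For $\ell=1$ this is due to Maiorov [M1, M2] and to Gordon, Maiorov, Meyer and Reisner [GMMR]. Geuchen, Salanevich, Schavemaker and Voigtlaender [GSSV] proved it for all $\ell$ and repaired a gap in [M2]. Konovalov, Leviatan and Maiorov [KLM] found the order for $\ell=1$, $q=2$.

All these upper bounds come from polynomials. For $p<q$, polynomials give $n^{-(r-d/p+d/q)/k}$. To my knowledge, the correct power of $n$ was not known for any $q>\max(p,2)$.

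For networks, Mao, Siegel and Xu [MSX], extending work of Petrushev, Bach, and Yang and Zhou, proved
$$E(\Sigma_n)\lesssim n^{-r/d}\qquad\text{if } q\le p,\quad p\ge2,\quad r\le\nu+\tfrac{d+1}2. \tag{1}$$
They obtained the same bound for $p=2$, $q=\infty$, $r=\nu+\frac{d+1}2$. The general lower bound is $(n\log n)^{-r/d}$ (see [MM, MSX]), and [MSX] calls closing this gap "a significant open problem". The recent lower bounds in [LMX] depend on the separation of the neurons. Those in [W], for Besov classes, lose logarithms in the regime where the biases matter.

### New results

Put
$$\gamma=r-d\Big(\frac1p-\frac1{\min(q,2)}\Big)_+ .$$
In particular, $\gamma=r$ whenever $p\ge2$.

**Theorem 1.** *We have*
$$E(\mathcal R_n)\asymp n^{-\gamma/(d-\ell)}$$
*in each of the following cases:*

* *(a) $q\le\max(p,2)$ and $\gamma>0$;*
* *(b) $q>\max(p,2)$, $\ell=1$, $d\ge3$ and $rp>d$;*
* *(c) $q>\max(p,2)$, $\ell\ge2$ and $rp>6d$.*

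For $q=\infty$, the condition $rp>d$ is exactly compactness of the Sobolev embedding. Thus uniform approximation by classical ridge functions is settled in the whole compact range when $d\ge3$. For example, $H^r$ is approximated uniformly at the rate $n^{-r/(d-1)}$ for every integer $r>d/2$, which is the same as the rate in $L^2$. Theorem 1 is the ridge analogue of Kashin's theorem on Kolmogorov widths [Ka], where the same exponent $\gamma$ appears.

**Theorem 2.** *Let $d=2$, $\ell=1$, $rp>2$ and $n\ge2$. If $2\le p<q\le\infty$, then*
$$E(\mathcal R_n)\asymp n^{-r}(\log n)^{1/p-1/q}.$$
*If $p<2<q$, then $n^{-\gamma}\lesssim E(\mathcal R_n)\lesssim n^{-\gamma}(\log n)^{1/2-1/q}$.*

**Theorem 3.** *For all $d\ge2$ and all $r,\nu,p,q$,*
$$E(\Sigma_n)\gtrsim n^{-r/d}.$$
*Hence $E(\Sigma_n)\asymp n^{-r/d}$ throughout the range (1).*

Our ridge approximants have continuous profiles. They are therefore uniform limits of $n$-neuron networks with the smooth activation of [GSSV, §5.1], whose translates are dense in the continuous functions on the unit ball of $\mathbb R^\ell$. So Theorems 1 and 2 also describe the best rates attainable by shallow networks, and by generalized translation networks, over all locally bounded activations.

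For ridge functions two questions remain open here. One is the logarithm for $d=2$, $p<2<q$. The other is smoothness below the stated thresholds; the constant $6$ is not optimized.

We use two results from [GSSV, Theorem 1.1 and Proposition 4.1].

* **(G1)** $E(\mathcal R_n)\gtrsim n^{-r/k}$ for all $p,q$.
* **(G2)** Every polynomial of degree at most $N$ is a sum of at most $(N+1)^k$ polynomial ridge functions of $\ell$ variables.

Implicit constants depend only on fixed parameters. By monotonicity and the Sobolev embedding, it suffices to treat large $n$.

## 2. Approximation at one frequency scale

In this section functions may be complex valued; one takes real parts at the end. The Fourier transform is unitary. Write $x=(x_0,x')\in\mathbb R\times\mathbb R^{d-1}$ and $Q=[-2,2]^d$.

Let $\mathcal B_R$ be the space of bounded functions with spectrum in $[-R,R]^d$. Fix a Schwartz function $\phi$ such that $\phi_R=R^d\phi(R\,\cdot)$ lies in $\mathcal B_{2R}$ and $\phi_R*F=F$ for all $F\in\mathcal B_R$. Put
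$$L(R)=\log_2(2R)\ \text{ if } d=2,\qquad L(R)=1\ \text{ if } d\ge3 .$$
If $\ell=1$, fix any $\beta>d/2$. If $\ell\ge2$, put $\beta=3d$.

**Proposition 4.** *Let $R\ge1$, $0<s\le R$ and $f\in\mathcal B_R\cap L^2(\mathbb R^d)$. There is $g\in\mathcal R_{Cs^k}$, with continuous profiles, such that*
$$\|f-g\|_{L^q(B)}\lesssim (R/s)^\beta L(R)^{1/2-1/q}\|f\|_2\qquad(2\le q\le\infty).$$

We will sample directions at random, so that the error is the sum of a bounded function and a function that is small in $L^2$. We then repeat the construction on the second function.

### 2.1 Two estimates

The first estimate is the perturbation argument of Duffin and Eachus [DE].

**Lemma 5.** *Let $f\in\mathcal B_R\cap L^2$, and let $T$ be a measurable map with $|T\xi-\xi|_\infty\le\eta$. Put $f^T(x)=(2\pi)^{-d/2}\int\hat f(\xi)e^{ix\cdot T\xi}d\xi$. Then*
$$\|f^T-f\|_{L^2(Q)}\le(e^{2d\eta}-1)\|f\|_2 .$$

*Proof.* Expanding $e^{ix\cdot(T\xi-\xi)}$ gives
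$$f^T-f=\sum_{\alpha\ne0}\frac{(ix)^\alpha}{\alpha!}\,\mathcal F^{-1}\big[(T\xi-\xi)^\alpha\hat f\big].$$
By Plancherel, the term with index $\alpha$ has $L^2(Q)$ norm at most $(2\eta)^{|\alpha|}\|f\|_2/\alpha!$. ∎

For a fixed $0<\eta\le\frac12$ put
$$\rho=\eta/R,\qquad \Gamma=\rho\mathbb Z^{d-1}\cap[-1,1]^{d-1}.$$
Constants may depend on $\eta$, so $|\Gamma|\lesssim R^{d-1}$. The next lemma contains discrete forms of estimates of Córdoba [C] and Oberlin–Stein [OS].

**Lemma 6.** *For $a\in\Gamma$ let $w_a\ge0$ be a function on $\mathbb R$ with spectrum in $[-2R,2R]$ and $\int w_a\le y_a$. Put $W(x)=\sum_aw_a(x_0+a\cdot x')$.*

1. *We have $\displaystyle\int_QW^2\lesssim\sum_{a,a'}\frac{y_ay_{a'}}{\rho+|a-a'|}$.*
2. *If $y_a=R^{1-d}$ for all $a$, and $2\le m<d$, then $\int_QW^m\lesssim1$.*

*Proof.* (1) Expand the square. For $a\neq a'$, use $x_0+a\cdot x'$ and $x_0+a'\cdot x'$ as two of the coordinates. This bounds the corresponding integral by $Cy_ay_{a'}/|a-a'|$. For $a=a'$, use $\|w_a\|_\infty\lesssim Ry_a$.

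(2) Take smooth Littlewood–Paley decompositions $w_a=\sum_{j\ge0}w_{a,j}$, and write correspondingly $W=\sum_jW_j$. We have $\|w_{a,j}\|_\infty\lesssim2^jy_a$ and $|\hat w_{a,j}|\lesssim y_a$. In particular $\|W_j\|_\infty\lesssim2^j$. Plancherel in $x_0$ gives
$$\int|W_j|^2e^{-|x'|^2/2}dx=c\int\sum_{a,a'}\hat w_{a,j}(\tau)\overline{\hat w_{a',j}(\tau)}\,e^{-\tau^2|a-a'|^2/2}\,d\tau .$$
For $|\tau|\le2R$ we have $R^{1-d}\sum_{a'}e^{-\tau^2|a-a'|^2/2}\lesssim(1+|\tau|)^{1-d}$. Hence $\int_Q|W_j|^2\lesssim2^{j(2-d)}$, and so $\int_Q|W_j|^m\lesssim2^{j(m-d)}$. Now sum the $L^m$ norms. ∎

### 2.2 Sampling

**Lemma 7.** *For every $\varepsilon>0$ there is $A$ with the following property. Let $1\le s\le R$, $\lambda=R/s$, $f\in\mathcal B_R$ and $\|f\|_2\le1$. Then there is $g\in\mathcal R_{As^k}\cap\mathcal B_{2R}$, with continuous profiles and $\|g\|_\infty\le AR^{3d}$, such that $f-g=h_1+h_2$ on $Q$ and*
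$$\|h_1\|_{L^2(Q)}\le A\lambda^\beta,\qquad\|h_1\|_{L^\infty(Q)}\le A\lambda^\beta L(R)^{1/2},\qquad\|h_2\|_{L^2(Q)}\le\varepsilon .$$

*Proof.* Split $\hat f$ according to which coordinate of $\xi$ has the largest modulus. After replacing $\varepsilon$ by $\varepsilon/d$, we may assume that $\hat f$ vanishes unless $|\xi'|_\infty\le|\xi_0|$. Call $\xi'/\xi_0\in[-1,1]^{d-1}$ the *slope* of $\xi$. Choose $\eta\le\frac12$ with $e^{2d\eta}-1\le\varepsilon/2$. Write $\delta=\lambda^{-k}$ and $L=L(R)$.

We shall construct a map $T$ as in Lemma 5 and a random ridge sum $g$ with an expected number $O(s^k)$ of terms. The function $h=f^T-g$ will satisfy
$$\mathbb E\int_Q|h|^2\lesssim\lambda^{2\beta},\qquad \mathbb E\int_Q|h|^21_{|h|>t}\lesssim A_1^{-2}\quad\text{for } t=A_1\lambda^\beta L^{1/2},\ A_1\ge1. \tag{2}$$
For large $A_1$, Markov's inequality then gives a realization with the required bounds, where
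$$h_1=h1_{|h|\le t},\qquad h_2=f-f^T+h1_{|h|>t}.$$
In both constructions below, $g$ is obtained from $f^T$ by multiplying $\hat f$ by weights of modulus $O(R^{2d})$. So $g\in\mathcal B_{2R}$ and $\|g\|_\infty\lesssim R^{2d}\|\hat f\|_1\lesssim R^{3d}$.

**Rounding to the grid.** Round each coordinate of the slope of $\xi$ towards zero to get a point $a\in\Gamma$, and put $T\xi=\xi_0(1,a)$. The frequencies rounded to $a$ contribute a function $f_a(x_0+a\cdot x')$ to $f^T$. Let $\mu_a$ be the integral of $|\hat f|^2$ over these frequencies. For fixed $\xi_0$ they form a set of measure at most $(2\eta)^{d-1}\le1$. The profile $f_a$ has spectrum in $[-R,R]$, and Cauchy–Schwarz and Plancherel give
$$\|f_a\|_{L^2(\mathbb R)}^2\le\mu_a,\qquad\|f_a\|_\infty^2\le R\mu_a,\qquad\sum_a\mu_a\le1. \tag{3}$$
Below we omit the argument $x_0+a\cdot x'$.

**The case $\ell=1$.** Round all frequencies to the grid. Let $\zeta_a$ be independent Bernoulli variables with means $p_a=\min(1,\delta+s^k\mu_a)$, and put
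$$g=\sum_a\frac{\zeta_a}{p_a}f_a .$$
The expected number of terms is $\sum_a p_a\lesssim s^k$. For each $x$, the value
$$h(x)=\sum_{p_a<1}(1-\zeta_a/p_a)f_a$$
is a sum of independent centred variables. If $p_a<1$, then $p_a^2\ge\delta s^k\mu_a$. By (3), each summand therefore has squared modulus at most
$$R/(\delta s^k)=\lambda^{k+1}s^{1-k}\le\lambda^d .$$

The variance $\sigma(x)^2$ of $h(x)$ is at most $\lambda^kW(x)$, where $W$ is formed from
$$w_a=1_{p_a<1}\,\delta|f_a|^2/p_a,\qquad\int w_a\le\delta s^{-k}=R^{1-d}.$$
If $d=2$, put $m=2$. If $d\ge3$, choose $m\in[2,d)$ so close to $d$ that $km\le2\beta(m-1)$; this is possible because $2\beta>d$. The same inequality holds for $d=2$. In both cases, direct integration and Lemma 6 give
$$\int_Q\sigma^2\lesssim\lambda^k,\qquad\int_Q\sigma^{2m}\lesssim\lambda^{km}L .$$
This proves the first part of (2).

Choose $M\ge2m$ with $(\beta-d/2)(M-2)\ge k$. Rosenthal's inequality [R] states that $\mathbb E|\sum Z_i|^M\lesssim(\sum\mathbb E|Z_i|^2)^{M/2}+\sum\mathbb E|Z_i|^M$ for independent centred $Z_i$. Hence $\mathbb E|h|^M\lesssim\sigma^M+\lambda^{d(M-2)/2}\sigma^2$. Use this where $\sigma\le t$, and use $\mathbb E|h|^2=\sigma^2$ where $\sigma>t$. We get
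$$\mathbb E|h|^21_{|h|>t}\lesssim\sigma^{2m}t^{2-2m}+\sigma^2(\lambda^{d/2}/t)^{M-2}.$$
By the choice of $m$ and $M$, both terms have integral $O(A_1^{-2})$ over $Q$. This proves (2).

**The case $\ell\ge2$.** Call an affine subspace of $\mathbb R^{d-1}$ of codimension $k$ a *flat*. Frequencies whose slopes lie in one flat belong to one $\ell$-dimensional linear subspace. Together they contribute a single ridge function.

*Removing heavy flats.* Suppose that, for some flat $\Pi$, the frequencies with slope within $\rho$ of $\Pi$ carry $|\hat f|^2$-mass greater than $s^{-k}$. Remove them, and define $T$ on them by keeping $\xi_0$ and projecting the slope onto $\Pi$. Repeat with the remaining frequencies. This stops after at most $s^k$ steps, and the removed frequencies contribute some $g_0\in\mathcal R_{s^k}$ to $f^T$.

Round the remaining frequencies to the grid, so that $f^T=g_0+\sum_af_a$ and (3) holds. A $C\rho$-neighbourhood of a flat is covered by $O(1)$ $\rho$-neighbourhoods of parallel flats. Hence
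$$\sum_{\operatorname{dist}(a',\Pi)\le\rho}\mu_{a'}\lesssim s^{-k}\qquad\text{for every flat }\Pi .$$
Average this over uniformly oriented flats through a point $a$. Flats have dimension $\ell-1\ge1$, so such a flat passes within $\rho$ of $a'$ with probability $\gtrsim\rho^k(\rho+|a-a'|)^{-k}$. Therefore
$$\sum_{a'}\mu_{a'}(\rho+|a-a'|)^{-k}\lesssim\lambda^k .$$
By Hölder's inequality, $\sum_{a'}\mu_{a'}(\rho+|a-a'|)^{-1}\lesssim\lambda$. Lemma 6(1) now yields
$$\int_Q\Big(\sum_a|f_a|^2\Big)^2\lesssim\lambda. \tag{4}$$

*Sampling flats.* Cover $\{1,\dots,d-1\}$ by $J=\lceil(d-1)/k\rceil$ subsets of size $k$. Let $\pi_1,\dots,\pi_J$ be the corresponding coordinate projections. Note that $kJ\le2d-4$. For $i\le J$ and $z\in\pi_i\Gamma$, take independent Bernoulli variables $\zeta_{i,z}$ with mean $\delta$. Put
$$X_{i,z}=1-\zeta_{i,z}/\delta,\qquad X_a=\prod_{i=1}^JX_{i,\pi_ia},\qquad g=g_0+\sum_a(1-X_a)f_a .$$
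We have $X_a=1$ unless $a$ lies in a flat $\pi_i^{-1}(z)$ with $\zeta_{i,z}=1$. The expected number of these flats is $O(\delta R^k)=O(s^k)$. So $g$ has the required expected number of terms, and $h=\sum_aX_af_a$.

The $X_{i,z}$ are centred, with second moments at most $\delta^{-1}$ and fourth moments at most $\delta^{-3}$. Hence $\mathbb E|\sum_zX_{i,z}c_z|^4\le4\delta^{-3}(\sum_z|c_z|^2)^2$ for constants $c_z$. If a family $(Y_z)$ is independent of $(X_{i,z})_z$, then conditioning and Minkowski's inequality give
$$\Big\|\sum_zX_{i,z}Y_z\Big\|_{L^4(\mathbb P)}^2\le2\delta^{-3/2}\sum_z\|Y_z\|_{L^4(\mathbb P)}^2 .$$
Apply this successively for $i=1,\dots,J$. Since $(\pi_1a,\dots,\pi_Ja)$ determines $a$, we obtain $\mathbb E|h|^4\le4^J\delta^{-3J}(\sum_a|f_a|^2)^2$. By (4),
$$\mathbb E\int_Q|h|^4\lesssim\lambda^{3kJ+1}\le\lambda^{2\beta}.$$
This implies both parts of (2). ∎

### 2.3 Proof of Proposition 4

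Normalize $\|f\|_2=1$ and write $\lambda=R/s$. If $s\ge1$, apply Lemma 7 with $\varepsilon=8^{-\beta-1}/\|\phi\|_1$. Since $f-g\in\mathcal B_{2R}$, we have $f-g=f_1+e$, where
$$f_1=\phi_{2R}*(1_Qh_2),\qquad e=\phi_{2R}*(1_Qh_1)+\phi_{2R}*\big(1_{Q^c}(f-g)\big).$$
The last term is $O(1)$ on $B$, because $\|f-g\|_\infty\lesssim R^{3d}$ and $\phi$ decays rapidly. Thus
$$\|e\|_{L^q(B)}\lesssim\lambda^\beta L(R)^{1/2-1/q},\qquad f_1\in\mathcal B_{4R},\qquad\|f_1\|_2\le8^{-\beta-1}.$$

Starting from $f_0=f$, perform this step on $f_j$ with parameters $R_j=4^jR$ and $s_j=2^{-j}s$, as long as $s_j\ge1$. Then $R_j/s_j=8^j\lambda$ and $\|f_j\|_2\le8^{-(\beta+1)j}$. The error made at step $j$ is
$$\lesssim(1+j)\,8^{-j}\lambda^\beta L(R)^{1/2-1/q},$$
which is summable in $j$. The total number of terms is $\lesssim\sum_j s_j^k\lesssim s^k$.

At the first $j\ge0$ with $s_j<1$ we have $R_j\le8^j\lambda$. So $\|f_j\|_\infty\lesssim R_j^{d/2}\|f_j\|_2\le\lambda^\beta$, and we leave $f_j$ in the error. ∎

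## 3. The upper bounds in Theorems 1 and 2

Let $f$ be in the unit ball of $W^{r,p}(B)$, and extend it to $\mathbb R^d$ with comparable norm. Let $s=cn^{1/k}$ with $c$ small. Write
$$f=\phi_s*f+\sum_{j\ge0}F_j,\qquad F_j=(\phi_{2^{j+1}s}-\phi_{2^js})*f\in\mathcal B_{2^{j+2}s}.$$
The standard estimate $\|F_j\|_p\lesssim(2^js)^{-r}$ and Nikolskii's inequality give
$$\|F_j\|_u\lesssim(2^js)^{-r+d(1/p-1/u)}\qquad(u\ge p). \tag{5}$$

By Bernstein's inequality, the directional derivatives of $\phi_s*f$ of order $N$ are $O(s^d(2ds)^N)$. So its Taylor polynomial of degree $\lceil Cs\rceil$ approximates it on $B$ with error $O(e^{-s})$. By (G2), this polynomial uses $O(s^k)$ ridge functions.

If $q\le\max(p,2)$, then (5) gives $\sum_j\|F_j\|_{L^q(B)}\lesssim s^{-\gamma}$. This proves the upper bound in case (a).

Now let $q>u:=\max(p,2)$. We claim that, for $R\ge1$ and $0<s'\le R$, each $F\in\mathcal B_R$ with $\|F\|_u\le1$ can be approximated from $\mathcal R_{C(s')^k}$ with $L^q(B)$ error
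$$\lesssim(R/s')^{2\beta/u}L(R)^{1/u-1/q}. \tag{6}$$
Put $t=(R/s')^{2\beta/u}L(R)^{1/u}$ and split
$$F=\phi_R*(F1_{|F|\le t})+\phi_R*(F1_{|F|>t}).$$
The first term has $L^q$ norm $\lesssim t^{1-u/q}$. The second lies in $\mathcal B_{2R}$ and has $L^2$ norm $\lesssim t^{1-u/2}$. Applying Proposition 4 to the second term proves (6).

The hypothesis $rp>d$ implies $\gamma u>d$, and $rp>6d$ implies $\gamma u>6d$. So we can take $\beta$ in Section 2 with $2\beta/u<\gamma$. Choose $\kappa>0$ with $(1+\kappa)2\beta/u<\gamma$.

By (5), $\|F_j\|_u\lesssim(2^js)^{-\gamma}$. Apply (6) to $F_j$ with $s'=2^{-\kappa j}s$. The total number of terms is $O(s^k)$, hence at most $n$ if $c$ is small. The total error is
$$\lesssim\sum_{j\ge0}2^{j(1+\kappa)2\beta/u}(2^js)^{-\gamma}(1+j)L(s)^{1/u-1/q}\lesssim s^{-\gamma}L(s)^{1/u-1/q}.$$
This proves all the upper bounds. ∎

## 4. The lower bound $n^{-\gamma/k}$

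If $\gamma=r$, this is (G1). Otherwise $p<\min(q,2)$. Decreasing $q$ to $2$ if necessary, we may assume $p<q\le2$. The idea is that a set of directions which approximates one bump also approximates all its translates.

Fix $0\le\psi\in C_c^\infty(B)$ with $\int\psi=1$. Let $f=\psi(R\,\cdot)$, where $R=C_1n^{1/k}\ge8$. Then $\|f\|_{W^{r,p}}\lesssim R^{r-d/p}$. It suffices to show that, for a small constant $\varepsilon$ and a large constant $C_1$, no $g\in\mathcal R_n$ satisfies $\|f-g\|_{L^q(B)}\le\varepsilon R^{-d/q}$.

Suppose that such a $g$ exists. Convolve $f$ and $g$ with $R^d\psi(R\,\cdot)$ to obtain $F=(\psi*\psi)(R\,\cdot)$ and a function $G$ on $\frac34B$. By Young's inequality,
$$\|F-G\|_{L^2(\frac34B)}\lesssim\varepsilon\|F\|_2 .$$
The function $G$ is a sum of $n$ bounded functions. The $j$th depends only on the projection of $x$ onto some $\ell$-dimensional subspace $V_j$. Translation preserves this property.

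Work in $L^2(\frac12B)$. Let $P$ be the orthogonal projection onto the polynomials of degree at most $N$. Let $P_j$ be the orthogonal projection onto the functions of the $V_j$-component of $x$; it averages over the fibres.

In coordinates $(v,z)\in V_j\times V_j^\perp$, the operator $P_j$ maps $v^\alpha z^{\alpha'}$ to $c\,v^\alpha(\frac14-|v|^2)^{|\alpha'|/2}$, with $c=0$ when $|\alpha'|$ is odd. So $P_j$ preserves the range of $P$. Being self-adjoint, it commutes with $P$. Consequently all the functions $P[G(\cdot-y)]$ with $|y|\le\frac14$ lie in one space $Z$ with
$$\dim Z\le n(N+1)^\ell .$$

The functions $F_y=F(\cdot-y)/\|F\|_2$, for $y\in\frac4R\mathbb Z^d\cap\frac14B$, are orthonormal. There are $\gtrsim R^d$ of them. By Jackson's theorem, $\|F_y-PF_y\|\le\frac14$ when $N=\lceil CR\rceil$. For small $\varepsilon$, each $F_y$ is therefore within $\frac12$ of $Z$. If $P_Z$ is the orthogonal projection onto $Z$, then
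$$R^d\lesssim\sum_y\|P_ZF_y\|^2\le\dim Z\lesssim nR^\ell .$$
This is false for large $C_1$. Theorem 1 and the second assertion of Theorem 2 are proved. ∎

## 5. The logarithm in the plane

Let $d=2$ and $2\le p<q$. Put $N=40n$, $L=\log N$, $\theta_j=\pi j/N$ and $e_\theta=(\cos\theta,\sin\theta)$. We build a target function on a Besicovitch set. For any $n$ directions, we then construct a function that annihilates all ridge functions in those directions and is concentrated near the same set.

**Step 1: the lines.** We use a standard construction (see [Ke]). Let $M=\lfloor\frac12\log_2N\rfloor$ and $z_i=-1+2i/M$. For $a\in[0,1)$ with binary digits $a_h$, put $b(a)=-\sum_{h\le M}a_h2^{-h}z_h$. Consider the line
$$x_2=\tfrac12+\tfrac14\big(ax_1+b(a)\big).$$
For $x_1\in[z_{i-1},z_i]$,
$$ax_1+b(a)=\sum_{h\le i}a_h2^{-h}(x_1-z_h)+O(2^{-i}/M+2^{-M}).$$
For fixed $x_1$ the sum takes at most $2^i$ values. So the $2N^{-1/2}$-neighbourhood of the union of these lines meets $B$ in area
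$$\lesssim\sum_{i=1}^M\frac1M\Big(\frac1M+2^{i-M}\Big)\lesssim\frac1L .$$

The normal angles of the lines fill $[\frac\pi2,\frac\pi2+\arctan\frac14)$. This interval contains $\theta_j$ for all $j$ in some set $\mathcal J$ of size $2n$. The corresponding lines are $x\cdot e_{\theta_j}=t_j$, with $t_j=\cos\alpha_j\in[\frac15,\frac34]$ and $0<\alpha_j<\frac\pi2$. Thus
$$K=\big\{x\in B:\ \big||x\cdot e_{\theta_j}|-t_j\big|\le2N^{-1/2}\text{ for some }j\in\mathcal J\big\}$$
has area $O(1/L)$.

**Step 2: a preliminary target.** Let $U_m(\cos\alpha)=\sin((m+1)\alpha)/\sin\alpha$. In this section $m$ runs over even integers. Fix a nonzero $0\le\chi\in C_c^\infty(8,9)$ and put
$$w_j(t)=\frac1N\sum_m\chi(m/N)U_m(t_j)U_m(t).$$
We have $U_m(t_j)^2+U_{m+2}(t_j)^2\ge1-|\cos2\alpha_j|\ge\frac2{25}$, so $w_j(t_j)\gtrsim1$. Also $|w_j'|\lesssim N$ on $[\frac1{10},\frac9{10}]$. Hence $w_j\gtrsim1$ on $|t-t_j|\le c_0/N$, for some constant $c_0>0$.

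Fix a nonzero $0\le\psi\in C_c^\infty(-c_0,c_0)$ and put
$$f_0(x)=\sum_{j\in\mathcal J}\epsilon_j\,\psi\big(N(x\cdot e_{\theta_j}-t_j)\big),\qquad\epsilon_j=\pm1 .$$
The supports of the $i$th and $j$th terms meet $Q$ in a common area $\lesssim N^{-1}(1+|i-j|)^{-1}$. Averaging over independent signs, we can therefore fix signs with
$$\|f_0\|_{L^2(Q)}\lesssim1,\qquad\|\nabla f_0\|_{L^2(Q)}\lesssim N,\qquad\|f_0\|_{L^4(Q)}^4\lesssim L. \tag{7}$$

**Step 3: prescribing line integrals.** The integral of $U_m(x\cdot e_\theta)$ over the chord $\{x\in B:x\cdot e_\varphi=t\}$ equals
$$\frac2{m+1}\sqrt{1-t^2}\;U_m(t)\,U_m(\cos(\theta-\varphi)).$$
This classical formula (see [LS]) follows from $U_m=T_{m+1}'/(m+1)$, where $T_{m+1}$ is the Chebyshev polynomial of the first kind. Moreover, $U_m(\cos\theta)=\sum_{|h|\le m/2}e^{2ih\theta}$.

Take finitely many real $\pi$-periodic trigonometric polynomials $Y_m$ with $\deg Y_m\le m$, and put
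$$u(x)=\sum_m\frac{m+1}{2\pi}\int_0^\pi Y_m(\theta)U_m(x\cdot e_\theta)\,d\theta .$$
The two formulas give, for every ridge function integrable on $B$,
$$\int_Bu(x)\varrho(x\cdot e_\varphi)\,dx=\sum_mY_m(\varphi)\int_{-1}^1U_m(t)\varrho(t)\sqrt{1-t^2}\,dt. \tag{8}$$
By orthogonality of the $U_m$, this implies
$$\|u\|_{L^2(B)}^2=\frac14\sum_m(m+1)\int_0^\pi Y_m^2 . \tag{9}$$

**Step 4: the annihilator.** Let $g\in\mathcal R_n$ have directions $\varphi_1,\dots,\varphi_n$. The Fejér kernels
$$F_j(\theta)=\Big(\frac{\sin N(\theta-\theta_j)}{N\sin(\theta-\theta_j)}\Big)^2\qquad(0\le j<N)$$
are $\pi$-periodic of degree less than $2N$. They sum to $1$ and satisfy $F_j(\theta_i)=\delta_{ij}$.

Let $c$ be a vertex of the polytope
$$\Big\{c\in[-1,1]^{\mathcal J}:\ \sum_jc_jF_j(\varphi_i)=0\ \text{ for }1\le i\le n\Big\}.$$
At least $n$ of its $2n$ coordinates equal $\pm1$. Put
$$P=\sum_jc_jF_j,\qquad G_j=c_jPF_j^3,\qquad Y_m=\frac{\chi(m/N)}N\sum_j\epsilon_jU_m(t_j)G_j,$$
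and define $u$ as in Step 3. This is allowed because $\deg G_j<8N$.

Since $\sum_j|G_j|\le1$, formula (9) gives $\|u\|_{L^2(B)}\lesssim1$. Since $G_j(\varphi_i)=0$ and $G_j(\theta_i)=c_j^2\delta_{ij}$, formula (8) gives
$$\int_Bug=0,\qquad\int_Buf_0=\sum_jc_j^2\int w_j(t)\,\psi(N(t-t_j))\sqrt{1-t^2}\,dt\gtrsim1. \tag{10}$$

Next we show that $u$ is concentrated on $K$. Write
$$u(x)=\sum_j\epsilon_j\int_0^\pi G_j(\theta)v_j(x\cdot e_\theta)\,d\theta,\qquad v_j=\sum_m\frac{m+1}{2\pi N}\chi(m/N)U_m(t_j)U_m .$$
For $t=\cos\alpha$, the function $\sqrt{1-t^2}\,v_j(t)$ is a combination of smoothly weighted sums of $\cos((m+1)(\alpha\pm\alpha_j))$. Both numbers $\alpha\pm\alpha_j$ have distance at least $\big||t|-t_j\big|$ from $\pi\mathbb Z$. Repeated summation by parts gives
$$\sqrt{1-t^2}\,|v_j(t)|\lesssim N\big(1+N\big||t|-t_j\big|\big)^{-10}.$$

Let $x\in B\setminus K$. If $\operatorname{dist}(\theta-\theta_j,\pi\mathbb Z)\ge N^{-1/2}$, then $|G_j(\theta)|\lesssim N^{-3}$. Otherwise $\big||x\cdot e_\theta|-t_j\big|\ge N^{-1/2}$. In both cases
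$$|G_j(\theta)v_j(x\cdot e_\theta)|\lesssim N^{-2}\big(1-(x\cdot e_\theta)^2\big)^{-1/2}.$$
The last factor has integral $4$ over $B$, so $\|u\|_{L^1(B\setminus K)}\lesssim1/N$. Cauchy–Schwarz on $K$ now gives $\|u\|_{L^1(B)}\lesssim L^{-1/2}$. Interpolating with the $L^2$ bound, we obtain
$$\|u\|_{L^{q'}(B)}\lesssim L^{-(1/2-1/q)},\qquad 1/q+1/q'=1. \tag{11}$$

**Step 5: conclusion.** Let $A$ be a large constant. Let $f$ be the convolution of $f_01_Q1_{|f_0|\le A\sqrt L}$ with a standard mollifier of radius $1/(AN)$. By (7), $\|f-f_0\|_{L^2(B)}\lesssim1/A$. By (10) and the $L^2$ bound on $u$, we can fix $A$, independently of $n$ and $g$, so that $\int_Bu(f-g)\gtrsim1$. Then (11) gives
$$\|f-g\|_{L^q(B)}\gtrsim L^{1/2-1/q}.$$
The truncated function has $L^2$ norm $O(1)$ and supremum $O(\sqrt L)$. Hence $\|f\|_{W^{r,p}}\lesssim N^rL^{1/2-1/p}$. Since $f$ does not depend on $g$,
$$E(\mathcal R_n)\gtrsim N^{-r}L^{1/p-1/q}.$$
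This completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 3

Counting sign patterns in terms of the neuron parameters costs a logarithm. We avoid those parameters and record instead one polynomial that vanishes at all of them, as in Prony's method. The moments of a network then satisfy equations of degree two.

The following lemma uses Vitushkin's box-counting argument (see [YC]). It also uses Milnor's theorem [Mi]: a subset of $\mathbb R^D$ defined by any number of polynomial equations of degree at most $2$ has at most $3^D$ connected components.

**Lemma 8.** *Let $\mathcal V\subset\mathbb R^D$ be defined by polynomial equations of degree at most $2$, where $D\le Km$ and $\dim\mathcal V\le m/4$. Let $Z\subset\mathbb R^m$ be a linear image of $\mathcal V$. Then some $y\in[0,1]^m$ satisfies $\|y-z\|_{\ell^1}\ge c_Km$ for all $z\in Z$. Here $c_K>0$ depends only on $K$.*

*Proof.* Fix an integer $H>(8\cdot3^K)^2$. On each coordinate axis choose $H-1$ cut points, the $j$th within $1/(4H)$ of $j/H$. The cuts divide $\mathbb R^m$ into $H^m$ closed boxes, some of them unbounded.

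A *grid plane* of codimension $i$ is obtained by fixing $i$ coordinates at cut points. If $i>m/4$, the projection of the semialgebraic set $Z$ onto any $i$ coordinates is a null set. So we can choose the cuts such that $Z$ misses all grid planes of codimension greater than $m/4$.

Suppose a box meets $Z$. Take a face $\Phi$ of least dimension that meets $Z$, possibly the box itself, and let $\Pi$ be the grid plane it spans. Then $Z$ misses the relative boundary of $\Phi$. Hence the relative interior of $\Phi$ contains a whole connected component of $Z\cap\Pi$.

The preimage of $\Pi$ in $\mathcal V$ is defined by equations of degree at most $2$. So $Z\cap\Pi$ has at most $3^{Km}$ components. A face of codimension $i$ belongs to $2^i$ boxes. The number of boxes meeting $Z$ is therefore at most
$$\sum_{i\le m/4}\binom mi(2H)^i\,3^{Km}\le(4\cdot3^K)^mH^{m/4}.$$

Each box contains exactly one point $y$ with all coordinates in $\{\frac1{2H},\frac3{2H},\dots,1-\frac1{2H}\}$. These coordinates have distance at least $1/(4H)$ from the cuts. If $\|y-z\|_{\ell^1}<m/(16H)$, then the box of $y$ and any box containing $z$ differ in at most $m/4$ coordinates.

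A given box differs in at most $m/4$ coordinates from at most $2^mH^{m/4}$ boxes. So at most $(8\cdot3^K)^mH^{m/2}<H^m$ of the points $y$ are at distance less than $m/(16H)$ from $Z$. ∎

It suffices to prove Theorem 3 for $p=\infty$ and $q=1$. Let $R$ be a large integer, to be chosen in Step 3.

**Step 1: polynomial test functionals.** At the zeros $\tau_i$ of the Chebyshev polynomial $T_R$, take the Hermite–Fejér polynomials
$$h_i(t)=(1-t\tau_i)\Big(\frac{T_R(t)}{R(t-\tau_i)}\Big)^2 .$$
They are nonnegative on $[-1,1]$, sum to $1$, and satisfy $h_i(\tau_i)=1$.

Form their tensor products, keeping those whose nodes lie in $\frac12B$. This gives $m\asymp R^d$ polynomials $\varphi_i$ of degree at most $2dR$ and points $x_i\in\frac12B$, such that $\varphi_i\ge0$ and $\sum_i\varphi_i\le1$ on $B$, and $\varphi_i(x_i)=1$. By Bernstein's inequality, $\varphi_i\ge\frac34$ on the ball of radius $c/R$ about $x_i$. In particular these balls are disjoint.

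Choose smooth bumps $\psi_i\ge0$ in these balls with $\int\psi_i=1/m$ and $\|\psi_i\|_{W^{r,\infty}}\lesssim R^r$. The matrix $A=(m\int\varphi_i\psi_j)_{i,j}$ has nonnegative entries, diagonal entries at least $\frac34$, and column sums at most $1$. Thus $\|A-I\|_{\ell^1\to\ell^1}\le\frac12$. Define
$$\Lambda h=A^{-1}\Big(m\int_B\varphi_ih\Big)_{i\le m},\qquad f_y=\sum_iy_i\psi_i\quad(y\in[0,1]^m).$$
Then
$$\Lambda f_y=y,\qquad\|\Lambda h\|_{\ell^1}\le2m\|h\|_{L^1(B)},\qquad\|f_y\|_{W^{r,\infty}}\lesssim R^r. \tag{12}$$

**Step 2: moments of a neuron.** Put $v(t)=(1-t^2)^{(d-1)/2}$ and $V(b)=\int_b^1v$. We claim that for every polynomial $\varphi$ there are polynomials $\varphi^{[1]},\varphi^{[2]}$, of degree at most $2\deg\varphi+\nu+1$, such that
$$\int_B\varphi(x)(\omega\cdot x-b)_+^\nu\,dx=V(b)\varphi^{[1]}(\omega,b)+v(b)\varphi^{[2]}(\omega,b)\qquad(|\omega|=1,\ |b|<1). \tag{13}$$

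By linearity it suffices to treat $\varphi(x)=(z\cdot x)^j$. The slice $\{x\in B:\omega\cdot x=t\}$ has measure proportional to $v(t)$. The average of $\varphi$ over it has the form
$$\sum_{i\le j/2}c_{i,j}\,(t\,z\cdot\omega)^{j-2i}\,(1-t^2)^i\big(|z|^2-(z\cdot\omega)^2\big)^i .$$
This is a polynomial in $(\omega,t)$ of degree at most $2j$.

Multiply by $(t-b)^\nu v(t)$ and integrate over $[b,1]$. The integrals $I_h(b)=\int_b^1t^hv(t)\,dt$ satisfy $I_0=V$ and
$$(h+d)I_h=(h-1)I_{h-2}+b^{h-1}(1-b^2)v(b)\qquad(h\ge1),$$
where the first term on the right is absent for $h=1$. So $I_h$ is a constant multiple of $V$ plus $v$ times a polynomial of degree at most $h+1$. This proves (13).

**Step 3: quadratic equations.** Let $\mathcal A_j$ be the space of restrictions to $X=S^{d-1}\times\mathbb R$ of polynomials of degree at most $j$. Then
$$\dim\mathcal A_j=\binom{j+d}d+\binom{j+d-1}d .$$
Since $d\ge2$, $X$ is a connected real-analytic manifold. So a product of nonzero elements of these spaces is nonzero.

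Choose $N\asymp n^{1/d}$ with $\dim\mathcal A_N>n$. Put $R=C_0N$, where $C_0$ is a large integer constant, and put $M=4dR+\nu+1$.

On $B$, any $g\in\Sigma_n$ equals almost everywhere a polynomial $P$ of degree at most $\nu$ plus at most $n$ neurons $c_j(\omega_j\cdot x-b_j)_+^\nu$ with $|\omega_j|=1$ and $|b_j|<1$. Define linear functionals on $\mathcal A_M$ by
$$\mu_1(\Psi)=\sum_jc_jV(b_j)\Psi(\omega_j,b_j),\qquad\mu_2(\Psi)=\sum_jc_jv(b_j)\Psi(\omega_j,b_j).$$
By (13),
$$\int_B\varphi_ig=\mu_1(\varphi_i^{[1]})+\mu_2(\varphi_i^{[2]})+\int_B\varphi_iP .$$
So $\Lambda g$ is a fixed linear function of $(\mu_1,\mu_2,P)$.

Fix a Euclidean norm on $\mathcal A_N$. Since $\dim\mathcal A_N>n$, some $S\in\mathcal A_N$ of norm one vanishes at all the points $(\omega_j,b_j)$. Hence
$$\|S\|^2=1,\qquad\mu_1(S\Psi)=\mu_2(S\Psi)=0\quad\text{for all }\Psi\in\mathcal A_{M-N}. \tag{14}$$

Let $\mathcal V$ be the set of all quadruples $(S,\mu_1,\mu_2,P)$ satisfying (14), where $S\in\mathcal A_N$, $\mu_1,\mu_2\in\mathcal A_M^*$ and $\deg P\le\nu$. It is defined by quadratic equations in $O(R^d)=O(m)$ variables. We have shown that $\Lambda(\Sigma_n)$ lies in a linear image of $\mathcal V$.

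For fixed $S\ne0$, multiplication by $S$ is injective. So each $\mu_i$ ranges over a linear space of dimension $\dim\mathcal A_M-\dim\mathcal A_{M-N}$. Consequently
$$\dim\mathcal V\le\dim\mathcal A_N+2(\dim\mathcal A_M-\dim\mathcal A_{M-N})+\binom{\nu+d}d\le CNR^{d-1},$$
with $C$ independent of $C_0$. Since $m\asymp R^d$, this is at most $m/4$ once $C_0$ is large.

Lemma 8 and (12) now give $y\in[0,1]^m$ such that, for every $g\in\Sigma_n$,
$$cm\le\|\Lambda(f_y-g)\|_{\ell^1}\le2m\|f_y-g\|_{L^1(B)} .$$
Since $\|f_y\|_{W^{r,\infty}}\lesssim R^r\asymp n^{r/d}$, Theorem 3 follows. ∎
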